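\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Elementary proofs for $G$-invariant eigenvalues]{Elementary proofs of two theorems on $G$-invariant eigenvalues of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group $G$ of positive dimension act effectively and nontransitively on a closed manifold. Colbois, Dryden and El Soufi proved that the invariant eigenvalues $\lambda_k^G$ have no extremal metric among $G$-invariant metrics of fixed volume, and that in dimension at least three they are unbounded in each conformal class of such metrics. We give short, direct proofs of both theorems. The first follows from the min-max principle, applied to one explicit deformation. The second follows by averaging over $G$ the Poincar\'e inequality of a small ball. This argument also covers surfaces, and it gives a lower bound in terms of the number of points in an orbit.
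\end{abstract}

\maketitle

\vspace{0.4cm}
Mathematics Subject Classification (2020): 58J50, 58E11, 35P15

Keywords: Laplacian, invariant eigenvalue, extremal metric, conformal class, Poincar\'e inequality

\section{Introduction}

\subsection{Background and motivation}

Let $M$ be a closed connected manifold of dimension $n\ge2$, and let $\lambda_k(g)$ be the $k$th positive eigenvalue of the Laplacian of a metric $g$ on $M$. How large the scale-invariant quantity $\lambda_k(g)\Vol(g)^{2/n}$ can be depends on which metrics are allowed. For $k=1$ it was bounded on $S^2$ by J.~Hersch \cite{H}, and on each orientable surface by P.~Yang and S.-T.~Yau \cite{YY}. For $n\ge3$, B.~Colbois and J.~Dodziuk \cite{CD} showed that it is unbounded, whereas N.~Korevaar \cite{K} showed that it is bounded on each conformal class.

Now let a compact Lie group $G$ act smoothly, effectively and nontransitively on $M$. These assumptions hold throughout the paper. If $g$ is a $G$-invariant metric, its Laplacian acts on $G$-invariant functions, with eigenvalues
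$$
0=\lambda_0^G(g)<\lambda_1^G(g)\le\lambda_2^G(g)\le\cdots .
$$
Write $v_g$ for the volume element and $\mathcal H$ for the space of $G$-invariant functions in $H^1(M)$. The min-max principle reads
\begin{equation}\label{minmax}
\lambda_k^G(g)=\min_{\substack{E\subset\mathcal H\\ \dim E=k+1}}\ \max_{u\in E\setminus\{0\}}\frac{\int_M|du|_g^2\,v_g}{\int_Mu^2\,v_g}.
\end{equation}

M.~Engman \cite{E} and M.~Abreu and P.~Freitas \cite{AF} studied these eigenvalues for the circle acting on $S^2$, where $\lambda_1^G$ is unbounded at fixed area. Colbois, E.~Dryden and A.~El Soufi \cite{CDE} then answered, in the negative, two questions about an arbitrary group of positive dimension:
\begin{itemize}
\item Does $\lambda_k^G$ have an extremal metric when the volume is fixed?
\item Is $\lambda_k^G\Vol^{2/n}$ bounded on a conformal class of invariant metrics?
\end{itemize}
Related results hold for toric K\"ahler metrics \cite{LS,S}. Recently E.~Longa \cite{L} obtained the Steklov analogues of both answers, following the methods of \cite{CDE}.

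Our purpose is to give simpler proofs of these two main results, Theorems 1.1 and 1.2 of \cite{CDE}. We do not discuss the further results of that paper on finite groups and on hypersurfaces of revolution.

\subsection{Absence of extremal metrics}

In the terminology of \cite{CDE}, a $G$-invariant metric $g$ is \emph{extremal} for $\lambda_k^G$ if, for every analytic family $g_t$ of $G$-invariant metrics of constant volume with $g_0=g$, the left and right derivatives of $t\mapsto\lambda_k^G(g_t)$ at $0$ have nonpositive product. The following statement contains \cite[Thm.~1.1]{CDE}.

\begin{thm}\label{noextremal}
Suppose that $\dim G\ge1$, and let $g$ be a $G$-invariant metric. There exist an analytic family $g_t$ of $G$-invariant metrics, with $g_0=g$ and $v_{g_t}=v_g$, and constants $c_k>0$ such that
$$
\frac{\lambda_k^G(g_t)-\lambda_k^G(g)}{t}\ge c_k\qquad\text{for all }k\ge1\text{ and }0<|t|\le1 .
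$$
In particular, $g$ is not extremal for any $\lambda_k^G$ with $k\ge1$.
\end{thm}

The proof in \cite{CDE} goes through a characterization of extremal metrics. Analytic perturbation theory, M.~Berger's variation formula \cite{B} and a convex separation argument of El Soufi and S.~Ilias (see \cite{EI}) show that an extremal metric has the form $\sum df_i\otimes df_i$ with $f_i$ invariant. This is impossible because each $df_i$ vanishes along the orbits.

We keep only this last observation. If we lengthen the orbits and then shrink the metric conformally to restore the volume element, invariant functions see nothing but the shrinking, and \eqref{minmax} gives the result. Deformations along Killing fields are classical. Ours is a variant of J.~Cheeger's \cite{Ch}, and Killing fields of constant length were used to produce large eigenvalues by D.~Bleecker \cite{Bl} and P.~Cernea \cite{Ce}.

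\subsection{Unboundedness in a conformal class}

For $n\ge3$, the next statement is \cite[Thm.~1.2]{CDE}.

\begin{thm}\label{unbounded}
Suppose that $\dim G\ge1$, and let $g_0$ be a $G$-invariant metric. Then $\lambda_1^G(g)\Vol(g)^{2/n}$ is unbounded on the set of smooth $G$-invariant metrics $g$ conformal to $g_0$.
\end{thm}

We prove it in a quantitative form, in which $G$ may also be finite.

\begin{thm}\label{orbit}
There is a constant $c(n)>0$, depending only on $n$, with the following property. If some orbit of $G$ has at least $N\ge1$ points, then every $G$-invariant metric $g_0$ is conformal to a smooth $G$-invariant metric $g$ with
$$
\lambda_1^G(g)\Vol(g)^{2/n}\ge c(n)\,N^{2/n}.
$$
\end{thm}

\begin{rem}
When $G$ is finite and acts freely, this estimate follows from the lower bound of Colbois and El Soufi for conformal eigenvalues \cite[Thm.~A]{CE}, applied to $M/G$. We do not use that result.
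\end{rem}

The idea of putting almost all the volume near one orbit comes from \cite{CDE}. There it is carried out by means of the slice and principal orbit theorems, an equivariant version of a spectral convergence theorem of Y.~Colin de Verdi\`ere \cite{CV}, the smoothing of a discontinuous metric, and a comparison with a product metric. We need none of these steps. We work on a ball around a single point and average over $G$, so the geometry near the orbit plays no role. One inequality then bounds the eigenvalue of an explicit smooth metric, and no limit of spectra is taken. Along the way we integrate Poincar\'e inequalities over the radius to obtain a weighted one, a known device for which we refer to B.~Dyda and M.~Kassmann \cite{DK}.

\section{Lengthening the orbits: Proof of Theorem \ref{noextremal}}

In this section, norms, gradients and integrals refer to $g$ unless otherwise indicated.

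\medskip
\noindent\textbf{Step 1.} We define the deformation. Choose an orthonormal basis of the Lie algebra of $G$ for an $\operatorname{Ad}$-invariant inner product, and let $X_1,\dots,X_m$ be the corresponding Killing fields on $M$. Set
$$
P(Y)=\sum_{i=1}^m g(X_i,Y)X_i,\qquad \varphi=\frac1n\operatorname{tr}P=\frac1n\sum_{i=1}^m|X_i|^2 .
$$
Each element of $G$ transforms the $X_i$ by an orthogonal matrix, so the symmetric endomorphism $P$ and the function $\varphi$ are $G$-invariant.

We have $\varphi>0$ almost everywhere. Indeed, $X_1\not\equiv0$ since the action is effective. A Killing field on a connected manifold is determined by its value and covariant derivative at one point. Hence $\nabla X_1\ne0$ at each zero of $X_1$, and the zero set lies locally in a hypersurface.

Consider the analytic family of $G$-invariant metrics
$$
g_t(Y,Z)=e^{-t\varphi}g(e^{tP}Y,Z),\qquad t\in\R .
$$
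Since $\det(e^{-t\varphi}e^{tP})=1$, we have $v_{g_t}=v_g$. If $u\in\mathcal H$, then $X_iu=0$ for all $i$, so $P\nabla u=0$. The $g_t$-gradient of $u$ is therefore $e^{t\varphi}e^{-tP}\nabla u=e^{t\varphi}\nabla u$, and
\begin{equation}\label{energy}
\int_M|du|_{g_t}^2\,v_{g_t}=\int_Me^{t\varphi}|du|^2 .
\end{equation}

\medskip
\noindent\textbf{Step 2.} We apply the min-max principle. Fix $k\ge1$ and put $\lambda=\lambda_k^G(g)>0$. Let $u_0,\dots,u_k$ be orthonormal invariant eigenfunctions for $\lambda_0^G(g),\dots,\lambda_k^G(g)$. Let $E$ be their span, and let $F\subset\mathcal H$ consist of the functions $L^2$-orthogonal to $u_0,\dots,u_{k-1}$. For $u$ of unit $L^2$-norm, $\int_M|du|^2$ is at most $\lambda$ if $u\in E$ and at least $\lambda$ if $u\in F$. Define
$$
a=\max_{u\in E,\ \|u\|_2=1}\int_Me^{-\varphi}|du|^2,\qquad
b=\min_{u\in F,\ \|u\|_2=1}\int_M(1+\varphi)|du|^2 .
$$
The maximum is attained because $E$ is finite-dimensional. The minimum is attained by the compactness of $H^1\subset L^2$ and weak lower semicontinuity. As $\varphi>0$ almost everywhere, every nonconstant $u$ satisfies
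$$
\int_Me^{-\varphi}|du|^2<\int_M|du|^2<\int_M(1+\varphi)|du|^2 .
$$
Nonzero constants have zero energy and do not lie in $F$. Hence $a<\lambda<b$.

For $-1\le t<0$, convexity gives $e^{t\varphi}\le(1-|t|)+|t|e^{-\varphi}$. Using \eqref{energy} and the test space $E$ in \eqref{minmax}, we get
$$
\lambda_k^G(g_t)\le(1-|t|)\lambda+|t|a=\lambda+t(\lambda-a).
$$
For $0<t\le1$, we have $e^{t\varphi}\ge(1-t)+t(1+\varphi)$. Every $(k+1)$-dimensional subspace of $\mathcal H$ contains a nonzero element of $F$, so \eqref{minmax} and \eqref{energy} give
$$
\lambda_k^G(g_t)\ge(1-t)\lambda+tb=\lambda+t(b-\lambda).
$$
The theorem follows with $c_k=\min\{\lambda-a,\,b-\lambda\}$. \qed

\section{Averaging over the group: Proofs of Theorems \ref{unbounded} and \ref{orbit}}

In this section, norms, integrals and volumes $|\Omega|$ refer to $g_0$ unless otherwise indicated. We first recall the classical Poincar\'e inequality. If $\Omega$ is $M$ or a closed coordinate ball, there is a largest constant $\mu(\Omega)>0$ such that every smooth $u$ satisfies
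$$
\mu(\Omega)\min_{s\in\R}\int_\Omega(u-s)^2\le\int_\Omega|du|^2 .
$$
The minimum equals $\int_\Omega u^2-|\Omega|^{-1}(\int_\Omega u)^2$. If $u$ has integral zero over a set $S\subset\Omega$ of positive volume, then $(\int_\Omega u)^2\le(|\Omega|-|S|)\int_\Omega u^2$ by the Cauchy--Schwarz inequality. Thus
\begin{equation}\label{poincare}
\int_\Omega u^2\le\frac{|\Omega|}{|S|\,\mu(\Omega)}\int_\Omega|du|^2\qquad\text{whenever }\int_Su=0 .
\end{equation}

\subsection{Proof of Theorem \ref{orbit}}

Choose $p\in M$ and $\gamma_1,\dots,\gamma_N\in G$ such that the points $\gamma_ip$ are distinct. Take coordinates centered at $p$ in which $\frac12g_{euc}\le g_0\le2g_{euc}$, and write $B_r=\{|x|\le r\}$. Fix $\delta>0$ so small that $B_{2\delta}$ lies in the chart and the sets $\gamma_iB_{2\delta}$ are pairwise disjoint. Put $V=|B_\delta|$. Below, $u$ denotes any smooth $G$-invariant function with $\int_{B_\delta}u=0$.

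\medskip
\noindent\textbf{Step 1.} We apply \eqref{poincare} with $S=B_\delta$. By Euclidean scaling, $|B_r|$ and $\mu(B_r)$ are comparable to $r^n$ and $r^{-2}$, with constants depending only on $n$. Taking $\Omega=B_r$, we find $C=C(n)>0$ such that
\begin{equation}\label{local}
\int_{B_r}u^2\le CV^{2/n}\int_{B_r}|du|^2\qquad\text{for }\delta\le r\le2\delta .
\end{equation}
Taking $\Omega=M$, we find $K>0$, independent of $u$, such that
\begin{equation}\label{global}
\int_Mu^2\le K\int_M|du|^2 .
\end{equation}
The size of $K$ will not matter.

\medskip
\noindent\textbf{Step 2.} We average \eqref{local} over the radius and over the group. Let $\eta\ge0$ be a smooth function of integral $1$ with compact support in $(\delta,2\delta)$, and let $d\gamma$ be the Haar probability measure of $G$. Set
$$
w(x)=\int_\delta^{2\delta}\eta(r)\mathbf 1_{B_r}(x)\,dr,\qquad W(x)=\int_Gw(\gamma x)\,d\gamma .
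$$
The function $w:M\to[0,1]$ is smooth, equals $1$ on $B_\delta$ and vanishes outside $B_{2\delta}$. Its average $W$ is smooth, nonnegative and $G$-invariant. Since $G$ preserves $v_{g_0}$, we have $\int_MhW=\int_Mhw$ for every continuous invariant function $h$. In particular, $\int_MW\ge V$.

Multiply \eqref{local} by $\eta(r)$ and integrate in $r$. This gives an inequality with weight $w$. As $u^2$ and $|du|^2$ are invariant, we may replace $w$ by $W$:
\begin{equation}\label{weighted}
\int_Mu^2\,W\le CV^{2/n}\int_M|du|^2\,W .
\end{equation}
What we gain from averaging is the bound
\begin{equation}\label{height}
W\le1/N .
\end{equation}
Indeed, $\sum_iw(\gamma_i^{-1}\gamma x)\le1$ for all $\gamma$ and $x$, because the sets $\gamma_iB_{2\delta}$ are disjoint. Integrating over $\gamma$ gives $NW(x)\le1$.

\medskip
\noindent\textbf{Step 3.} We define the metric. Put $A=C(V/N)^{2/n}$, define $\varepsilon>0$ by $K\varepsilon^{2/n}=A$, and set
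$$
\rho=W+\varepsilon,\qquad g=\rho^{2/n}g_0 .
$$
This metric is smooth, $G$-invariant and conformal to $g_0$, and $\Vol(g)=\int_M\rho\ge V$. Since $n\ge2$, the bounds \eqref{height}, $W\le\rho$ and $\varepsilon\le\rho$ give
$$
W\le N^{-2/n}\rho^{1-2/n},\qquad \varepsilon\le\varepsilon^{2/n}\rho^{1-2/n}.
$$
Adding $\varepsilon$ times \eqref{global} to \eqref{weighted}, we obtain
\begin{align*}
\int_Mu^2\,v_g&\le\int_M\bigl(CV^{2/n}W+K\varepsilon\bigr)|du|^2\\
&\le2A\int_M\rho^{1-2/n}|du|^2=2A\int_M|du|_g^2\,v_g .
\end{align*}
Let $f$ be an invariant eigenfunction for $\lambda_1^G(g)$ with $\int_Mf^2\,v_g=1$. Take $u=f-s$, with the constant $s$ chosen so that $\int_{B_\delta}u=0$. Since $\int_Mf\,v_g=0$, the inequality above becomes $1+s^2\Vol(g)\le2A\,\lambda_1^G(g)$. Therefore
$$
\lambda_1^G(g)\Vol(g)^{2/n}\ge\frac{V^{2/n}}{2A}=\frac{N^{2/n}}{2C},
$$
which is the assertion with $c(n)=1/(2C)$. \qed

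\subsection{Proof of Theorem \ref{unbounded}}

Since $\dim G\ge1$ and the action is effective, the identity component of $G$ moves some point. The orbit of this point contains a nonconstant path, so it is infinite. Hence Theorem \ref{orbit} applies for every $N$. \qed

\begin{thebibliography}{99}

\bibitem{AF} M. Abreu and P. Freitas, \emph{On the invariant spectrum of $S^1$-invariant metrics on $S^2$}, Proc. London Math. Soc. (3) \textbf{84} (2002), 213--230.

\bibitem{B} M. Berger, \emph{Sur les premi\`eres valeurs propres des vari\'et\'es riemanniennes}, Compositio Math. \textbf{26} (1973), 129--149.

\bibitem{Bl} D. Bleecker, \emph{The spectrum of a Riemannian manifold with a unit Killing vector field}, Trans. Amer. Math. Soc. \textbf{275} (1983), 409--416.

\bibitem{Ce} P. Cernea, \emph{On the unboundedness of the first eigenvalue of the Laplacian for $G$-invariant metrics}, arXiv:1005.3345.

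\bibitem{Ch} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. \textbf{8} (1973), 623--628.

\bibitem{CD} B. Colbois and J. Dodziuk, \emph{Riemannian metrics with large $\lambda_1$}, Proc. Amer. Math. Soc. \textbf{122} (1994), 905--906.

\bibitem{CDE} B. Colbois, E. B. Dryden and A. El Soufi, \emph{Extremal $G$-invariant eigenvalues of the Laplacian of $G$-invariant metrics}, Math. Z. \textbf{258} (2008), 29--41; arXiv:math/0702547.

\bibitem{CE} B. Colbois and A. El Soufi, \emph{Extremal eigenvalues of the Laplacian in a conformal class of metrics: the ``conformal spectrum''}, Ann. Global Anal. Geom. \textbf{24} (2003), 337--349.

\bibitem{CV} Y. Colin de Verdi\`ere, \emph{Sur la multiplicit\'e de la premi\`ere valeur propre non nulle du laplacien}, Comment. Math. Helv. \textbf{61} (1986), 254--270.

\bibitem{DK} B. Dyda and M. Kassmann, \emph{On weighted Poincar\'e inequalities}, Ann. Acad. Sci. Fenn. Math. \textbf{38} (2013), 721--726.

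\bibitem{EI} A. El Soufi and S. Ilias, \emph{Laplacian eigenvalue functionals and metric deformations on compact manifolds}, J. Geom. Phys. \textbf{58} (2008), 89--104.

\bibitem{E} M. Engman, \emph{Trace formulae for $S^1$ invariant Green's operators on $S^2$}, Manuscripta Math. \textbf{93} (1997), 357--368.

\bibitem{H} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A \textbf{270} (1970), 1645--1648.

\bibitem{K} N. Korevaar, \emph{Upper bounds for eigenvalues of conformal metrics}, J. Differential Geom. \textbf{37} (1993), 73--93.

\bibitem{LS} E. Legendre and R. Sena-Dias, \emph{Toric aspects of the first eigenvalue}, arXiv:1505.01678.

\bibitem{L} E. Longa, \emph{Extremal metrics for the $G$-invariant Steklov eigenvalues}, arXiv:2611.22168.

\bibitem{S} R. Sena-Dias, \emph{Critical K\"ahler toric metrics for the invariant first eigenvalue}, arXiv:1708.04077.

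\bibitem{YY} P. Yang and S.-T. Yau, \emph{Eigenvalues of the Laplacian of compact Riemann surfaces and minimal submanifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{7} (1980), 55--63.

\end{thebibliography}

\end{document}
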